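# Convergence of quantile balancing for mixture-of-experts routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine how fast quantile balancing converges. The method spreads $m$ tokens evenly over $n$ experts by alternating between row and column quantiles of a score matrix. Each token selects $k$ experts, and the scores are bounded signals plus independent noise with an exponential right tail. The usual version puts the threshold of a token at its $(k+1)$st largest score. We show that its worst-case number of rounds to reach a relative imbalance $\rho$ is of order $n\log(1/\rho)$, for $\rho$ above an explicit floor. If the threshold is put strictly between the $k$th and $(k+1)$st scores, then $O(\log m)$ rounds bring every load within $O(\log^3m)$ tokens of its target, whatever the number of experts.

## 1. Introduction

Sparse mixture-of-experts layers send each token to a few out of many subnetworks, called experts [Shazeer et al. (2017)]. They are efficient only if all experts receive about the same number of tokens. Proposals for enforcing this include the auction algorithm for an assignment problem, used by Lewis et al. (2021), and the method of Wang et al. (2024), which adds a bias to the score of each expert and adjusts it in small steps. For the latter, Han and Zhong (2025) proved an approximate balancing guarantee and, with suitable step sizes, a logarithmic regret bound.

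In this paper, we study quantile balancing, which has no step size. It was proposed by Su (2026) and is used in the training of Kimi K3 [Kimi Team (2026)]; see Sun (2025) for a related scheme. Neitemeier et al. (2026) implemented it with exact quantiles and noted that a single update does not in general solve the underlying dual problem. Jin et al. (2026) interpreted it as a feedback controller. To our knowledge, it has remained open whether repeated updates balance the loads, and how many are needed.

Existing optimization theory does not answer this. Quantile balancing is exact block coordinate descent on the piecewise linear dual of a transportation problem, and such methods can stop at nonoptimal points [Bertsekas (1992)]. Entropic regularization gives geometric convergence, but the bound of Franklin and Lorenz (1989) degenerates as the regularization vanishes. For belief propagation, Salez and Shah (2009) showed that a bounded number of rounds solves the random assignment problem to any fixed accuracy, and Brunsch et al. (2013) gave polynomial smoothed bounds for exact solutions. Neither gives a geometric rate.

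We show that the answer depends on a choice that does not affect the value of a block minimization. The optimal threshold of a token may be any point of an interval, and the usual method takes its lower endpoint. Its convergence factor is then $1-\Theta(1/n)$ per round in the worst case, and one version of it never reaches balance. Any fixed interior position gives a number of rounds that is logarithmic in the batch size. It also gives an imbalance that is only polylogarithmic, far below the sampling fluctuation of a load. Interior choices are not new in themselves. They occur in median polish [Tukey (1977)] and in the rule of Werner, Průša and Dlask (2020), and midpoints appear in Fu et al. (2026). Our contribution is the rates.

The proof compares the quantile iteration with a linear one through a uniform representation of the type of Bahadur (1966), a technique used for quantile backfitting by Lee, Mammen and Park (2010). Here it controls only the average error over experts. To reach every expert we add a truncation argument in the manner of De Giorgi (1957). To get below the sampling fluctuation we condition on the optimal solution, as Dyer, Frieze and McDiarmid (1986) did for random linear programs.

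Section 2 defines the algorithm and states the results. Section 3 discusses implementation, including the use of a new batch in each round. All proofs are in Section 4.

## 2. Main results

Let $Z=(Z_{ij})$ be an $m\times n$ score matrix with rows $Z_i$, and suppose that $q=mk/n$ is an integer. Given a bias $b\in\mathbb R^n$, token $i$ is routed to the $k$ experts with the largest values of $Z_{ij}+b_j$. The load of an expert is the number of tokens that it receives.

The balanced assignment problem is to maximize $\sum Z_{ij}x_{ij}$ over zero-one matrices with row sums $k$ and column sums $q$. Its dual is to minimize
$$
k\sum_i a_i+\sum_{i,j}(Z_{ij}+b_j-a_i)_+-q\sum_jb_j. \tag{2.1}
$$
Up to a constant, this is the quantile loss at level $1-k/n$ of the additive fit $a_i-b_j$.

Write $v_{[s]}$ for the $s$th largest entry of a vector $v$, and fix $\lambda\in[0,1)$. One round maps $b$ to $b'$ by
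$$
a_i=\lambda(Z_i+b)_{[k]}+(1-\lambda)(Z_i+b)_{[k+1]}, \tag{2.2}
$$
$$
b_j'=\text{any number between the $q$th and $(q+1)$st smallest of }(a_i-Z_{ij})_{i\le m}. \tag{2.3}
$$
Both steps are exact block minimizations of (2.1). The usual method has $\lambda=0$. It also centers $b'$, which does not affect routing and which we omit. We denote the iterates by $b^0,b^1,\ldots$.

The iterates can produce ties, so we define
$$
w_{ij}(b)=Z_{ij}+b_j-\big((Z_{il}+b_l)_{l\ne j}\big)_{[k]},
$$
$$
L_j^-(b)=\#\{i:w_{ij}(b)>0\},\qquad L_j^+(b)=\#\{i:w_{ij}(b)\ge0\}.
$$
Under every tie-breaking rule, the load of $j$ lies between $L_j^-$ and $L_j^+$. Put
$$
\operatorname{Imb}(b)=\max_j\max\{L_j^+(b)-q,\ q-L_j^-(b)\},\qquad \operatorname{osc}(b)=\max_jb_j-\min_jb_j .
$$
The margin $w_{ij}$ is nondecreasing in $b_j$, nonincreasing in the other coordinates, and satisfies $|w_{ij}(b)-w_{ij}(\tilde b)|\le\operatorname{osc}(b-\tilde b)$.

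We make the following assumptions, for a constant $A\ge1$.

- **(A1)** $Z_{ij}=\mu_{ij}+\varepsilon_{ij}$. The rows of $\mu$ are independent, possibly deterministic, vectors in $[-A,A]^n$. The $\varepsilon_{ij}$ are i.i.d. with density $f$ and independent of $\mu$.
- **(A2)** $f(z)\le A\min(1,e^{-z})$ for all $z$, and $f(z)\ge A^{-1}e^{-z}$ for $z\ge A$.
- **(A3)** $k$ is fixed, $n>2k$, and $q\ge C_0\log^3m$ for a sufficiently large constant $C_0$.
- **(A4)** $\operatorname{osc}(b^0)\le A$.

The signal in (A1) is otherwise arbitrary. It may have low rank and may favor some experts. Assumption (A2) covers Gumbel, logistic and Laplace noise. Assumption (A3) allows far more experts than tokens per expert.

We fix $D>0$ and say that an event has *high probability* if its probability is at least $1-m^{-D}$. The positive constants $c$, $C$ and $C_0$ depend only on $A,k,\lambda,D$, and $c,C$ may change from line to line. In particular, none of them depends on $n$.

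Our first result concerns a class of iterations. Let $b[j\to\beta]$ be $b$ with its $j$th coordinate replaced by $\beta$, and let $e_j$ be the $j$th unit vector. Fix $\theta\in(0,1/2]$ and $\kappa>0$, and put $B=10(A+1)$.

A step from $b$ to $b'$ is *$\Delta$-admissible* if for each $j$ there are $\theta_j\in[\theta,1]$ and $\beta_j$ with
$$
b_j'=(1-\theta_j)b_j+\theta_j\beta_j,\qquad L_j^-(b[j\to\beta_j])\le q+\Delta,\qquad L_j^+(b[j\to\beta_j])\ge q-\Delta .
$$
Thus every expert moves at least a fixed fraction of the way to a bias that would nearly balance its own load. A vector $r$ with $\|r\|_\infty\le2A+1$ is an *$\eta$-anchor* if, for all $j$ and $\eta\le h\le B/2$,
$$
L_j^-(r+he_j)\ge q+\kappa qh,\qquad L_j^+(r-he_j)\le q-\kappa qh .
$$

**Proposition 2.1.** *Assume (A1)–(A3). With high probability, the following holds simultaneously for all $\eta\in[q^{-1}\log^2m,\ c/\log m]$, all $\eta$-anchors $r$ and all $\Delta\le\kappa q\eta/2$. Every sequence of $\Delta$-admissible steps with $\operatorname{osc}(b^0-r)\le3A+1$ satisfies*
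$$
\operatorname{osc}(b^t-r)\le C\eta\log m\qquad\text{for all }t\ge C\log m .
$$
*Here the constants may also depend on $\theta$ and $\kappa$.*

The anchor may depend on the data. We will show that a dual optimum is an anchor at the smallest permitted scale, and that rounds with $0<\lambda<1$ are $0$-admissible. This leads to our main result.

**Theorem 2.2.** *Assume (A1)–(A4) and $0<\lambda<1$. With high probability there is an optimal bias $b^*$ for (2.1) such that, for all $t\ge C\log m$,*
$$
\operatorname{osc}(b^t-b^*)\le C\,\frac{\log^3m}{q},\qquad \operatorname{Imb}(b^t)\le C\log^3m .
$$
*Moreover, the tokens that any expert receives at $b^t$ differ from those it receives in the optimal balanced assignment in at most $C\log^3m$ places.*

We now turn to the usual method. For a small constant $\gamma>0$, let $\mathcal W(p)$ be the model with $b^0=0$, $\mu_{ij}=-\gamma$ for $j>n-p$, and $\mu_{ij}=0$ otherwise. We call its last $p$ experts weak. Put $\rho_0=n\sqrt{q^{-1}\log m}$.

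**Theorem 2.3.** *Assume (A1)–(A4) and $\lambda=0$. Each of the following holds with high probability.*

*(a) If $\rho_0\le c$, then $\operatorname{Imb}(b^t)\le Cq(e^{-ct/n}+\rho_0)$ for all $t$.*

*(b) Consider $\mathcal W(p)$ with $1\le p\le cn$. For all $t$ such that $pe^{-Cpt/n}\ge C\rho_0$, every weak expert has load at most $q(1-ce^{-Cpt/n})$, and some expert has load at least $q\{1+c(p/n)e^{-Cpt/n}\}$.*

*(c) Consider $\mathcal W(1)$, and let (2.3) always select the $(q+1)$st smallest value. Then, for all $t$,*
$$
L_n^-(b^t)\le q-\min\{n-1,\ \lfloor cq/\log m\rfloor\}.
$$

For $n\ge C$ and $C\rho_0\le\rho\le c$, parts (a) and (b) show that the worst-case number of rounds needed for $\operatorname{Imb}\le\rho q$ has exact order $n\log(1/\rho)$. Taking $p=\lceil n/t\rceil$ in (b) shows that the largest relative overload can still be $c/t$ after $t$ rounds, for $C\le t\le\min\{n,c\sqrt{q/\log m}\}$. In (c), $L_n^-$ is the actual load when ties go to the smaller index.

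The difference between the two theorems has a simple cause. When $\lambda=0$, an expert in position $k+1$ has residual exactly zero. A mildly underloaded expert is in this position so often that (2.3) does not raise its bias. It recovers only as the other experts shed their excess, and it receives a fraction of order $1/n$ of that excess per round. With $0<\lambda<1$ it corrects its own deficit.

The results have some limitations. We treat fixed $k$ and exact arithmetic, and we do not claim exact balance or optimality of the exponent 3. Assumption (A2) excludes Gaussian noise when $n$ grows. For fixed $n$, Theorem 2.2 holds for every bounded, continuous and positive density, with constants that also depend on $n$ and $f$. This is because Lemma 4.1, through which (A2) enters, is then immediate.

## 3. Numerical implementation

Choosing $\lambda=1/2$ changes only the token threshold. It uses the $k$th largest biased score, which is already known from routing. With linear-time selection a round costs $O(mn)$ operations, so the accuracy of Theorem 2.2 is reached in $O(mn\log m)$ operations.

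In training, one round is usually run per batch, and the resulting bias is applied to the next batch. Load fluctuations of order $\sqrt q$ are then unavoidable. The contrast between the two rules persists.

**Corollary 3.1.** *Let $Z^{(0)},Z^{(1)},\ldots$ be independent copies of $Z$, and compute $b^{t+1}$ from $b^t$ and $Z^{(t)}$. Assume (A1)–(A4). If $0<\lambda<1$ and $t\ge C\log m$, then with probability at least $1-(t+1)m^{-D}$ the imbalance of $b^t$ on $Z^{(t)}$ is at most $C\sqrt{q\log^3m}$. If $\lambda=0$, Theorem 2.3(b) remains true.*

## 4. Proofs

We may take $A$ to be an integer. By (A3), $n\le m$ and $m$ is large. Union bounds over polynomially many events are absorbed into the constants.

### 4.1. Proof of Proposition 2.1

Call $j$ a *contender* for token $i$ if $w_{ij}(0)\ge-10B$. This holds whenever $w_{ij}(b)\ge-1$ for some $b$ with $\|b\|_\infty\le4B$.

**Lemma 4.1.** *Fix a token $i$. Let $\|b\|_\infty\le4B$ and $0<h\le4B$, and let $J\subset[-10B,10B]$ be an interval.*

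*(a) Let $V$ be a set of at most $\max(k,3)$ experts. All its members are contenders with probability at most $Cn^{-|V|}$. For distinct $j,l\in V$,*
$$
P(\text{all members of }V\setminus\{l\}\text{ are contenders},\ Z_{ij}-Z_{il}\in J)\le C|J|n^{-|V|}.
$$

*(b) Let $|x|=k$, $j\in x$ and $l\notin x$. With probability at least $chn^{-k-1}$, the top-$k$ set of $Z_i+b$ is $x$, the experts $j$ and $l$ rank $k$th and $(k+1)$st, and their biased scores differ by less than $h$.*

*(c) The token has more than $N=C\log m$ contenders with probability at most $m^{-D-3}$.*

**Proof.** We condition on $\mu$. For (a), let $Y$ be the $k$th largest score outside $V$, with $Y=-\infty$ if there is none, and put $\tau=\min(1,e^{-Y})$. A contender in $V$ has score at least $Y-10B$. Given $Y$, the scores in $V$ are independent. Each exceeds $Y-10B$ with probability at most $C\tau$, and has density at most $C\tau$ above $Y-20B$. The two probabilities are therefore at most $CE\tau^{|V|}$ and $C|J|E\tau^{|V|}$.

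For $0<s<1$, each score exceeds $-\log s$ with probability at least $cs$. Hence
$$
P(\tau>s)\le P\{\mathrm{Bin}(n-|V|,cs)<k\}\le Ce^{-cns},
$$
which gives $E\tau^{|V|}\le Cn^{-|V|}$.

For (b), put $X=Z_i+b$ and $z=\log n+K$ with a large constant $K$. Require that $X_j\in[z,z+1]$, that $X_l\in(X_j-h,X_j)$, that the other members of $x$ exceed $z+1$, and that all remaining coordinates lie below $z-4B$. The last requirement has probability at least $1/2$, and (A2) gives the claim.

For (c), we may assume that $n>K\log m$. Put $z=\log\{n/(K\log m)\}$. For large $K$, Chernoff's inequality shows that, outside the stated probability, at least $k+1$ scores exceed $z$ and at most $CK\log m$ exceed $z-10B$. Only the latter can be contenders. ∎

Let $\ell_j(b)=EL_j^\pm(b)$; at a fixed $b$ there are almost surely no ties. Raising $b_l$ by $h$ removes a given token from expert $j\ne l$ with probability between $ch/n^2$ and $Ch/n^2$. The upper bound is Lemma 4.1(a), and the lower bound follows by summing (b) over $x$.

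Now let $b,\tilde b\in[-B,B]^n$ and $d=\tilde b-b$. Moving from $b$ to $\tilde b-d_j\mathbf1$ one coordinate at a time gives
$$
\ell_j(\tilde b)-\ell_j(b)=\sum_{l\ne j}\omega_l\,(d_j-d_l)\quad\text{for some }\omega_l\in[cq/n,\ Cq/n]. \tag{4.1}
$$
It also shows that the expected number of tokens whose membership in $j$ changes is at most $C(q/n)\sum_l|d_j-d_l|$. Finally, summing Lemma 4.1(a) over $l$ gives
$$
P(|w_{ij}(b)|\le h)\le Ch/n\qquad(\|b\|_\infty\le B,\ h\le1). \tag{4.2}
$$

**Lemma 4.2.** *Fix $\delta>0$. With high probability, both of the following hold.*

*(a) For all sets $S$ of experts and all $b,\tilde b,\beta,\tilde\beta\in[-B,B]^n$, with $\Gamma=\|b-\tilde b\|_1+\|\beta-\tilde\beta\|_1$,*
$$
\sum_{j\in S}\{L_j^+(b[j\to\beta_j])-L_j^-(\tilde b[j\to\tilde\beta_j])\}
\le\sum_{j\in S}\{\ell_j(b[j\to\beta_j])-\ell_j(\tilde b[j\to\tilde\beta_j])\}+\delta q\Gamma+C_\delta n\log^2m .
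$$

*(b) Let $S,U$ be any sets of experts, with any numbers $\beta_j\in[-B,B]$ for $j\in S$ and intervals $J_l\subset[-B,B]$ for $l\in U$. Count the pairs $(i,j)$, $j\in S$, such that $j$ is a contender for $i$ and $Z_{ij}+\beta_j-Z_{il}\in J_l$ for some $l\in U\setminus\{j\}$. Their number is at most*
$$
C\frac{q|S|}{n}\sum_{l\in U}|J_l|+C(|S|+|U|)\log^2m .
$$

**Proof.** For (a), round $\beta$ and $\tilde b$ up, and $b$ and $\tilde\beta$ down, to the grid $m^{-1}\mathbb Z$. This can only increase the left side, and it changes the right side by $O(n)$. There are at most $2^n(Cm)^{4n}$ resulting configurations.

For a fixed configuration, the left side is a sum of independent token contributions $X_i$, with $\sum_iE|X_i|\le Cq\Gamma$. Each $|X_i|$ is at most the number of contenders of $i$. Replace $X_i$ by zero if that number exceeds $N$. By Lemma 4.1(c), this changes the mean of the sum by at most one, and with high probability it changes no $X_i$ in any configuration. The variance is now at most $CNq\Gamma$. Bernstein's inequality and a union bound give a deviation of at most
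$$
C\sqrt{Nq\Gamma\,n\log m}+CNn\log m\le\delta q\Gamma+C_\delta n\log^2m .
$$

For (b), round $\beta_j$ to the grid and enlarge each $J_l$ to a grid interval, adding at most $4/m$ to its length, so that the count does not decrease. By Lemma 4.1(a), the mean is at most $Cq|S|n^{-1}\sum|J_l|+C|S|$. After the same truncation each token contributes at most $N$. The count therefore exceeds twice its mean plus $CNy$ with probability at most $e^{-y}$. There are at most $(Cm)^{4s}$ configurations with $|S|+|U|=s$, so we take $y=Cs\log m$. ∎

We now work on the event of Lemma 4.2, with a constant $\delta$ chosen below. Put $R=3A+1$, $u^t=b^t-r$ and $h^t=\beta^t-r$, where $\beta^t$ comes from the definition of an admissible step. A common shift of a bias vector does not affect loads, so we may assume that $u^0\in[0,R]^n$.

We prove the bound for $T\le t\le2T$, where $T=\lceil C\log m\rceil$. Since the bound is below $R$, the argument can then be restarted at $T,2T,\ldots$.

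If $h_j^t>\max u^t+\eta$, then
$$
L_j^-(b^t[j\to\beta_j^t])\ge L_j^-(r+\eta e_j)>q+\Delta,
$$
a contradiction. Similarly $h_j^t\ge\min u^t-\eta$. As $\eta\log m\le c$, all coordinates of $u^t$ and $h^t$ lie in $[-1,R+1]$ for $t\le2T$. Hence all bias vectors used below lie in $[-B,B]^n$.

*Step 1: the average error.* Put $|u|=\min_an^{-1}\|u-a\mathbf1\|_1$. Fix $t$, drop it from the notation, and subtract a median of $u$ from both $u$ and $h$. Then $\|u\|_1=n|u|$. By (4.1),
$$
\ell_j(b[j\to\beta_j])-\ell_j(r)=\Omega_j\zeta_j,\qquad \zeta=h-Pu .
$$
Here $cq\le\Omega_j\le Cq$, and $P$ is a stochastic matrix with zero diagonal. Its other entries lie in $[\pi/n,\ 1/(\pi n)]$ for a constant $\pi\in(0,1]$.

Admissibility and the anchor property give
$$
L_j^+(r+\eta e_j)\ge L_j^-(b[j\to\beta_j]),\qquad L_j^+(b[j\to\beta_j])\ge L_j^-(r-\eta e_j).
$$
Apply Lemma 4.2(a) to the first inequality with $S=\{j:\zeta_j>0\}$, and to the second with $S=\{j:\zeta_j<0\}$. Since $\ell_j(r\pm\eta e_j)=\ell_j(r)+O(q\eta)$ and $\log^2m\le q\eta$, we obtain
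$$
\|\zeta\|_1\le C\delta(\|u\|_1+\|h\|_1)+C_\delta n\eta .
$$
Also $\|h\|_1\le\|u\|_1/\pi+\|\zeta\|_1$. For small $\delta$, therefore,
$$
n^{-1}\|\zeta\|_1\le C\delta|u|+C_\delta\eta . \tag{4.3}
$$

With $\Theta=\operatorname{diag}(\theta_j)$ and $Q=I-\Theta+\Theta P$, the step reads $u'=Qu+\Theta\zeta$. This is a linear iteration with remainder (4.3). Put $\Lambda=4/(\pi\theta)$ and
$$
\|u\|_*=\inf\{\Lambda n^{-1}\|v\|_1+\operatorname{osc}(w):u=v+w\},
$$
so that $|u|\le\|u\|_*\le\Lambda|u|$. For any such decomposition,
$$
\|(I-\Theta)v\|_1\le(1-\theta)\|v\|_1,\qquad \operatorname{osc}(\Theta Pv)\le\tfrac\theta2\Lambda n^{-1}\|v\|_1 .
$$
Any two rows of the stochastic matrix $Q$ have common mass at least $(n-2)\theta\pi/n\ge\theta\pi/3$. Thus $\operatorname{osc}(Qw)\le(1-\theta\pi/3)\operatorname{osc}(w)$. Together these bounds give $\|Qu\|_*\le(1-\theta\pi/3)\|u\|_*$.

Fixing $\delta$ small enough in (4.3), we get
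$$
\|u^{t+1}\|_*\le(1-\theta\pi/6)\|u^t\|_*+C\eta .
$$
Since $\eta\ge1/m$, it follows that $|u^{t_1}|\le C\eta$ at a time $t_1\le C\log m$.

*Step 2: the largest error.* Suppose that $u^t\le a\mathbf1+v$, where $-1\le a\le R+2$ and $0\le v_l\le R+2$ for all $l$. Let $U$ be the support of $v$. We claim that, for constants $C_1,C_2\ge1$,
$$
\sum_j(h_j^t-a')_+\le C_2\eta|U|,\qquad a'=a+C_1(n^{-1}\|v\|_1+\eta). \tag{4.4}
$$

Shift so that $a=0$, and let $S=\{j:h_j>a'\}$. For $j\in S$,
$$
L_j^-(r[j\to\beta_j])\ge q+\kappa qh_j,\qquad L_j^-((r+v)[j\to\beta_j])\le q+\Delta .
$$
So at least $\kappa qh_j/2$ tokens are counted in the first quantity but not in the second. For each of them $j$ is a contender, and some $l\in U\setminus\{j\}$ catches up with $j$. That is, $Z_{ij}+\beta_j-Z_{il}\in[r_l,r_l+v_l]$. Lemma 4.2(b) yields
$$
\frac{\kappa q}2\sum_{j\in S}h_j\le Cq|S|(n^{-1}\|v\|_1+\eta)+Cq\eta|U| .
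$$
For large $C_1$, the first term on the right is at most half of the left side. This proves (4.4).

Let $a_{t_1}$ be a median of $u^{t_1}$, and define
$$
M_t=\sum_j(u_j^t-a_t)_+,\qquad a_{t+1}=a_t+\frac{2C_2\eta}{\theta}+C_1\Big(\frac{M_t}n+\eta\Big).
$$
Step 1 gives $M_{t_1}\le Cn\eta$. Apply (4.4) with $a=a_t+2C_2\eta/\theta$ and $v=(u^t-a\mathbf1)_+$. Then $\|v\|_1\le M_t$ and $|U|\le\theta M_t/(2C_2\eta)$. Hence
$$
M_{t+1}\le(1-\theta)M_t+\sum_j(h_j^t-a_{t+1})_+\le(1-\theta/2)M_t .
$$
Each step raises $a_t$ by at most $C\eta$, so the levels stay in the permitted range up to time $2T$. After $C\log m$ further steps, $M_t\le\eta$. Consequently
$$
\max u^t\le a_{t_1}+C\eta\log m\qquad(T\le t\le2T).
$$

The bound $\min u^t\ge a_{t_1}-C\eta\log m$ is proved in the same way. One uses $u^t\ge a\mathbf1-v$, the counts $L_j^+$, and the intervals $[r_l-v_l,r_l]$. ∎

### 4.2. Proof of Theorem 2.2

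*Admissibility.* Let $y_{ij}=Z_{ij}+b_j-a_i$, and let $g_i$ be the gap between the $k$th and $(k+1)$st largest entries of $Z_i+b$. Then $g_i\le|w_{ij}|$, and
$$
y_{ij}=w_{ij}-\lambda g_i\ \text{ if }w_{ij}\ge0,\qquad y_{ij}=w_{ij}+(1-\lambda)g_i\ \text{ if }w_{ij}\le0 . \tag{4.5}
$$
With $\theta=\min(\lambda,1-\lambda)$, the residual $y_{ij}$ therefore lies between $\theta w_{ij}$ and $w_{ij}$. The functions $\min(w,\theta w)$ and $\max(w,\theta w)$ are increasing, so the same relation holds between the order statistics of each column.

By (2.3), $b_j-b_j'$ lies between the $q$th and $(q+1)$st largest $y_{ij}$. Hence it equals $\theta_jw$ for some $\theta_j\in[\theta,1]$ and some $w$ between the $q$th and $(q+1)$st largest $w_{ij}$. Taking $\beta_j=b_j-w$ shows that the round is $0$-admissible.

*A deterministic anchor.* For $d\in(0,m)^n$ with $\sum d_j=mk$, put
$$
F_d(b)=\sum_i\sum_{s\le k}(Z_i+b)_{[s]}-\sum_jd_jb_j ,
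$$
and write $F=F_{q\mathbf1}$. Thus $F$ is (2.1) minimized over $a$. The function $F_d$ is convex, is invariant under common shifts, and grows linearly in every nonconstant direction. We normalize its minimizers by $b_n=0$. The subgradient condition shows that they satisfy $L_j^-(b)\le d_j\le L_j^+(b)$.

The finite convex function $E\{F(b)-F(0)\}$ likewise has a minimizer $\bar b$ with $\bar b_n=0$, and $\ell_j(\bar b)=q$ for all $j$. If $\bar b_j-\bar b_l>2A$, then exchanging $\varepsilon_{ij}$ and $\varepsilon_{il}$ shows that $\ell_j(\bar b)>\ell_l(\bar b)$. The inequality is strict because $f$ is positive on a half-line. So $\operatorname{osc}(\bar b)\le2A$.

Put $\eta_1=C\sqrt{q^{-1}\log m}$. By (A3), both $\eta_1$ and $\eta_0=q^{-1}\log^2m$ are in the range of Proposition 2.1. From now on $\kappa$ is a sufficiently small constant.

**Lemma 4.3.** *With high probability, the following hold.*

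*(a) The vector $\bar b$ is an $\eta_1$-anchor. If $\operatorname{osc}(b-\bar b)\le B/2$, then*
$$
\operatorname{Imb}(b)\le Cq\operatorname{osc}(b-\bar b)+C\sqrt{q\log m}.
$$

*(b) If $\eta_1\le\eta\le c/\log m$ and $\|d-q\mathbf1\|_\infty\le\kappa q\eta/2$, then every minimizer $b$ of $F_d$ satisfies $\operatorname{osc}(b-\bar b)\le C\eta\log m\le1/2$.*

**Proof.** At a fixed point of $[-B,B]^n$, a load is a sum of independent indicators with mean at most $Cq$. With high probability it is within $C\sqrt{q\log m}$ of its mean. Apply this at $\bar b$ and at $\bar b\pm he_j$ for the values $h=2^{-s}B/2\ge\eta_1/2$, $s=0,1,\ldots$. Then (4.1) and monotonicity give (a). They also show that the load vector $d^0$ at $\bar b$ satisfies $\|d^0-q\mathbf1\|_\infty\le\kappa q\eta_1/2$.

For (b), put $d^s=(1-s)d^0+sd$ for $0\le s\le1$. The sets of minimizers of $F_{d^s}$ are nonempty, convex and uniformly bounded, and they have a closed graph in $s$. Their union is therefore connected, and it contains $\bar b$.

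For each $b$ in this union, the constant sequence $b,b,\ldots$ is $(\kappa q\eta/2)$-admissible. By Proposition 2.1, either $\operatorname{osc}(b-\bar b)\le C\eta\log m\le1/2$ or $\operatorname{osc}(b-\bar b)>3A+1$. Connectedness excludes the second alternative. ∎

*A data-dependent anchor.* The optimal balanced assignment $x^*$ is almost surely unique. Write $x_i^*$ for the set of experts that it gives to token $i$. By linear programming duality, the minimizers of $F$ are the vectors with $b_n=0$ and
$$
Z_{ij}+b_j\ge Z_{il}+b_l\qquad(i\le m,\ j\in x_i^*,\ l\notin x_i^*). \tag{4.6}
$$
This polytope is closed under coordinatewise minima. Let $b^*$ be its least element, which is the unique minimizer of $\sum b_j$ on it.

**Lemma 4.4.** *With high probability, $b^*$ is an $\eta_0$-anchor.*

**Proof.** Let $I^*$ be the set of tokens with a tight inequality at $b^*$. For a balanced assignment $x$ and a set $I$ of tokens, consider the minimization of $\sum b_j$ subject to $b_n=0$ and the inequalities (4.6) for $x$ and the tokens in $I$ only. Let $b(x,Z_I)$ be its unique solution, when there is one.

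Deleting slack constraints does not change the unique solution of a linear program. So, up to a null set, $(x^*,I^*)=(x,I)$ holds exactly when:

1. $b(x,Z_I)$ exists, and every token in $I$ has a tight inequality there;
2. every token outside $I$ satisfies its inequalities strictly at $b(x,Z_I)$.

In that case $b^*=b(x,Z_I)$. Let $\mathcal G$ be generated by $x^*$, $I^*$ and the rows in $I^*$. Then $b^*$ is $\mathcal G$-measurable. Given $\mathcal G$, the other rows are independent, and row $i$ has its original law conditioned on having top-$k$ set $x_i^*$ at the fixed bias $b^*$.

By Lemma 4.3(b), with high probability $\operatorname{osc}(b^*-\bar b)\le\delta_1$, where $\delta_1=C\eta_1\log m$. On this event, suppose that $i\in I^*$ and $j\in x_i^*$. Then $j$ is a contender. There are also a contender $l$ and an expert $l'\notin\{j,l\}$ with
$$
|Z_{il}+\bar b_l-Z_{il'}-\bar b_{l'}|\le\delta_1 .
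$$
This condition does not involve $b^*$. By Lemma 4.1(a), treating $l=j$ and $l\ne j$ separately, it has probability at most $C\delta_1/n$. The number $\delta_1$ is small when $C_0$ is large. Chernoff's inequality now shows that, with high probability, each expert is assigned at most $q/4$ tokens of $I^*$.

This property and the bound $\|b^*\|_\infty\le2A+1$ are $\mathcal G$-measurable, and we assume both. They imply $|I^*|\le m/4$. Outside $I^*$, each expert $j$ thus has at least $3q/4$ assigned tokens and at least $m/4$ unassigned ones.

By Lemma 4.1(a), the event on which row $i$ is conditioned has probability at most $Cn^{-k}$. Lemma 4.1(b) then gives, for $i\notin I^*$ and $h\le B/2$,
$$
P(0<w_{ij}(b^*)<h\mid\mathcal G)\ge ch\quad(j\in x_i^*),
$$
$$
P(-h<w_{ij}(b^*)<0\mid\mathcal G)\ge ch/n\quad(j\notin x_i^*).
$$
The numbers of tokens of these two kinds are lower bounds for $q-L_j^+(b^*-he_j)$ and $L_j^-(b^*+he_j)-q$, respectively. Each is a sum of conditionally independent indicators with mean at least $cqh$. Since $q\eta_0=\log^2m$, Chernoff's inequality on a dyadic grid of $h$ and monotonicity complete the proof. ∎

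*Conclusion.* Let $\mathcal E$ be the event on which Proposition 2.1 and Lemmas 4.3 and 4.4 hold. On $\mathcal E$ we have $\operatorname{osc}(b^0-b^*)\le3A+1$. The proposition gives
$$
\operatorname{osc}(b^t-b^*)\le\sigma:=Cq^{-1}\log^3m\qquad(t\ge C\log m).
$$
A token with $|w_{ij}(b^*)|>\sigma$ is routed to $j$ at $b^t$ if and only if $j\in x_i^*$. It remains to bound
$$
N_j=\#\{i:|w_{ij}(b^*)|\le\sigma\}.
$$

Let $\nu=\lceil(D+3)\log m\rceil$. For a set $H$ of $\nu$ tokens, replace their rows by zero, and let $b^H$ be the least minimizer of the resulting function $F$. It is independent of the rows in $H$.

Take an optimal assignment for the modified matrix and reassign each token in $H$ to a top-$k$ set of its true scores at $b^H$. This shows that $b^H$ minimizes $F_d$ for the original matrix, for some $d$ with $\|d-q\mathbf1\|_\infty\le\nu$. Note that $\nu\le\kappa q\eta_0/2$.

On $\mathcal E$, Lemma 4.3(b) gives $\|b^H\|_\infty\le B$ and $\operatorname{osc}(b^H-b^*)\le1$. Proposition 2.1, applied to the constant sequence $b^H$ and the anchor $b^*$, improves this to $\operatorname{osc}(b^H-b^*)\le\sigma$. This holds for all $H$ at once.

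If every token of $H$ is counted in $N_j$, then $|w_{ij}(b^H)|\le2\sigma$ for all $i\in H$. By independence and (4.2),
$$
E\Big[\binom{N_j}{\nu}1_{\mathcal E}\Big]\le\binom m\nu\Big(\frac{C\sigma}n\Big)^\nu\le\frac{(C_3q\sigma)^\nu}{\nu!}.
$$
Markov's inequality gives $P(\mathcal E,\ N_j\ge\nu+eC_3q\sigma)\le e^{-\nu}$. So $\max_jN_j\le C\log^3m$ with high probability, which proves the remaining assertions. ∎

### 4.3. Proof of Theorem 2.3

Let $\tilde L_j(b)$ be the number of tokens for which $j$ is among the top $k+1$ experts. Summing Lemma 4.1(b) over $x$ gives
$$
E\tilde L_j(b)\ge\ell_j(b)+cq\qquad(\|b\|_\infty\le B). \tag{4.7}
$$

The thresholds $a_i$, and hence both endpoints in (2.3), are nondecreasing in $b$. For $\lambda=0$, (4.5) shows that $y_{ij}\ge w_{ij}$, and that the two are equal whenever $y_{ij}>0$. This yields three comparison rules, for $h\ge0$ in (i) and any real $h$ in (ii).

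- (i) If $b\ge v$ and $L_j^-(v-he_j)<q$, then $b_j'\ge v_j-h$. If (2.3) selects the $(q+1)$st smallest value, $L_j^-(v-he_j)\le q$ suffices.
- (ii) If $b\le v$ and $L_j^-(v-he_j)>q$, then $b_j'\le v_j-h$.
- (iii) If $b\le v$ and $\tilde L_j(v)>q$, then $b_j'\le v_j$.

In (a) and (b) we use these rules at polynomially many deterministic points. With high probability, all counts at these points are within $C\sqrt{q\log m}=Cq\rho_0/n$ of their means.

*Part (a).* Put $u=b-\bar b$ and $G=\operatorname{osc}(u)$, and suppose that $G\le3A+1$. Since $\bar b$ is an $\eta_1$-anchor, (i) and (ii) show that a round lowers $\min u$ by at most $\eta_1$ and raises $\max u$ by at most $\eta_1$.

Suppose also that $G\ge C\rho_0$. Shift so that $\max u=0$, let $l$ minimize $u_l$, and choose a power of two $g\in(G/2,G]$. Then $b\le v=\bar b-ge_l$. For $j\ne l$ and a small constant $c_1$, (4.1) gives
$$
\ell_j(v-(c_1g/n)e_j)\ge q+cqg/n .
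$$
Rule (ii) therefore gives $u_j'\le-c_1g/n$.

By (4.1) and (4.7), $\tilde L_l(\bar b-c_2e_l)>q$ for a small constant $c_2$. Rule (iii), applied at $\bar b-\min(g,c_2)e_l$, gives $u_l'\le-\min(g,c_2)$.

Since $\eta_1=C\rho_0/n$, the new oscillation is at most $(1-c/n)G$ when $G\ge C\rho_0$, and at most $G+2\eta_1$ otherwise. By induction,
$$
\operatorname{osc}(b^t-\bar b)\le3Ae^{-ct/n}+C\rho_0\le 3A+1 .
$$
Lemma 4.3(a) completes the proof.

*Part (b).* In $\mathcal W(p)$, $\bar b$ equals zero on the weak experts and $-\gamma$ on the others. For small $\gamma$, (4.1) and (4.7) give $\tilde L_j(0)>q$ for all $j$. By (iii), $b^t\le0$ for all $t$.

Let $v(g)$ equal zero on the weak experts and $g-\gamma$ on the others, so that $v(\gamma)=0$. By (4.1), for $0<g\le\gamma$ and a large constant $K$,
$$
\ell_j(v(g))\le q-cqg\quad\text{for weak }j,
$$
$$
\ell_j\big(v(g)-(Kgp/n)e_j\big)\le q-qgp/n\quad\text{for all other }j .
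$$
Put $g_t=\gamma(1-Kp/n)^t$. For $p\le n/(2K)$ we have $g_t\ge\gamma e^{-2Kpt/n}$.

As long as $pg_t\ge C\rho_0$, both gaps in the preceding bounds exceed twice the sampling error. Rule (i) and induction then give $b^t\ge v(g_t)$. For a weak expert, $b_j^t=0$, and so
$$
L_j^+(b^t)\le L_j^+(v(g_t))\le q-cqg_t .
$$
The loads sum to $nq$, so some other expert has load at least $q+cqg_tp/n$.

*Part (c).* Let $\Delta=\min\{n-1,\lfloor cq/\log m\rfloor\}$. Put $d_j=q+1$ for $j\le\Delta$, $d_n=q-\Delta$, and $d_j=q$ otherwise. Let $v$ be the least minimizer of $F_d$ with $v_n=0$.

Apply Lemma 4.3(b), with $\theta=1/2$ in its proof and $\eta=\max\{\eta_1,2\Delta/(\kappa q)\}$. For small $c$ and large $C_0$, it gives $\operatorname{osc}(v-\bar b)\le\gamma$. Hence $v\le0=b^0$.

The minimizers of $F_d$ are described by (4.6) for an optimal assignment with column sums $d$. Since $v$ is the least one, each $j<n$ has an assigned token with $w_{ij}(v)=0$; otherwise $v_j$ could be lowered. Therefore
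$$
L_j^-(v)\le d_j-1\le q\quad(j<n),\qquad L_n^-(v)\le q-\Delta .
$$
By (i), $b^t\ge v$ for all $t$. As in (b), $b_n^t\le0=v_n$. It follows that $L_n^-(b^t)\le L_n^-(v)\le q-\Delta$. ∎

### 4.4. Proof of Corollary 3.1

The functions $\ell_j$ and the vector $\bar b$ are the same for all batches. With probability at least $1-(t+1)m^{-D}$, Lemmas 4.2 and 4.3(a) hold for each of $Z^{(0)},\ldots,Z^{(t)}$.

The proof of Proposition 2.1 uses the score matrix only within a single step, so it applies with $r=\bar b$, $\eta=\eta_1$ and $\Delta=0$. Thus $\operatorname{osc}(b^t-\bar b)\le C\eta_1\log m$, and Lemma 4.3(a) gives the first claim.

The proof of Theorem 2.3(b) uses only counts at deterministic points, in at most $Cn\log m$ rounds. A union bound over the corresponding batches gives the second claim. ∎
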